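\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\backslash}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal Fourier Coefficients]{On Maximal Fourier Coefficients for Symplectic Groups: A Proof by Abelian Fourier Expansion}
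\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a number field with ring of adeles $\BA$. We give short proofs of two theorems of Jiang and Liu. The first says that the set of partitions carrying nonzero Fourier coefficients of an automorphic representation of $\Sp_{2n}(\BA)$ is closed under special expansion. The second says that, for a cuspidal representation of $\Sp_{2n}(\BA)$ or of its metaplectic cover, the stabilizer attached to a maximal nonzero Fourier coefficient is $F$-anisotropic. Their assumption that the maximal partition is unique is not needed. Fourier series on a compact abelian group and conjugation into a Slodowy slice take the place of the root exchanges, descents and quasi-Whittaker coefficients of earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

An automorphic representation $\pi$ of $\Sp_{2n}(\BA)$, where $\BA$ is the ring of adeles of a number field $F$, has Fourier coefficients indexed by nilpotent orbits. Ginzburg, Rallis and Soudry (\cite{GRS03}) showed that the maximal orbits with a nonzero coefficient are special, as M{\oe}glin (\cite{M96}) had done over $p$-adic fields. Jiang and Liu proved two finer theorems. By \cite[Theorem 4.1]{JL15}, if a partition carries a nonzero coefficient of $\pi$, then so does its special expansion. By \cite[Theorem 5.2]{JL15}, if $\pi$ is cuspidal and has only one maximal partition, then the nonzero coefficients attached to that partition have $F$-anisotropic stabilizers. Their proofs use descent and long chains of root exchanges.

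Both theorems have since been proved again. Jiang, Liu and Savin (\cite{JLS16}) obtained the first from a Fourier--Jacobi coefficient followed by an exchange inside a second Heisenberg group. Gomez, Gourevitch and Sahi (\cite{GGS21}) obtained the second for all reductive groups and without the uniqueness assumption; see also \cite{GGKPS22}. Following \cite{GGS17}, they deform the grading of the Lie algebra $\fg$ along a ray $h+tZ$ and exchange maximal isotropic subalgebras of $\fg_{\geq 1}$ at each critical value of $t$. The characters that arise have components in two different degrees. To handle these they introduce quasi-Whittaker coefficients and develop a further comparison theory for them.

In this paper we prove both theorems of \cite{JL15} by a simpler method. We keep the ray $h+tZ$, but integrate over $\exp\fg_{\geq 2}$ all along it. At a critical value this group changes only in degree $2$, so the coefficients on either side are described by an ordinary Fourier series. Every character in that series is again homogeneous of degree $-2$, so no new kind of coefficient appears. As a result the anisotropy theorem needs no Heisenberg group, root exchange, descent or quasi-Whittaker coefficient. For the theorem on special orbits the gain is more modest. We keep the theta function argument of \cite{GRS03}, \cite{G06} and \cite{JLS16}, and replace the second Heisenberg group by the same Fourier series.

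The theorems themselves are not new, and several ideas are borrowed. The ray comes from \cite{GGS17}, and the idea of following it until a constant term appears comes from \cite{GGS21}. Proposition \ref{deform} is the analogue for $\fg_{\geq 2}$ of the comparison theorems of those two papers. Its proof is modelled on the way Waldspurger and DeBacker move a nilpotent Moy--Prasad coset through the building of a $p$-adic group (\cite{DB02}, \cite[\S 7]{W06}; see \cite[\S 4]{T23} for an account). None of these results is used below. We rely only on standard facts about $\mathfrak{sl}_2$-triples, nilpotent orbits and quadratic forms and, in Section 4, about the Weil representation.

Section 2 contains the definitions and one lemma of linear algebra. In Section 3 we carry out the deformation. The theorem on special expansions is Theorem \ref{special}. The anisotropy theorem is Theorem \ref{main}, and Theorem \ref{imag} is its application to totally imaginary fields. Section 5 does not depend on Section 4.

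\section{Fourier Coefficients Attached to Gradings}

Let $V$ be a symplectic space of dimension $2n$ over $F$, let $G=\Sp(V)$, and let $\fg$ be its Lie algebra over $F$. Except in Section 4, $G(\BA)$ stands for either $\Sp_{2n}(\BA)$ or its metaplectic double cover $\wt{\Sp}_{2n}(\BA)$. The cover splits over $G(F)$. For a unipotent $F$-subgroup $R$ it splits uniquely over $R(\BA)$ and over $R(F)$, so these splittings are compatible with inclusions and with conjugation by $G(F)$. We write $[R]=R(F)\bs R(\BA)$. Fix a nontrivial character $\psi$ of $F\bs\BA$, and an automorphic representation $\pi$ of $G(\BA)$, realized in a space of automorphic forms. We do not need $\pi$ to be irreducible.

Let $R=\exp\fr$ be a unipotent $F$-subgroup, and let $X\in\fg$ satisfy $\tr(X[\fr,\fr])=0$. Then $\psi_X(r)=\psi(\tr(X\log r))$ is a character of $R(\BA)$, trivial on $R(F)$. For $\varphi\in\pi$ put
\[
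\varphi^{\fr,X}(g)=\int_{[R]}\varphi(rg)\psi_X^{-1}(r)\,dr .
\]
We say that $\pi$ \emph{supports} $(\fr,X)$ if $\varphi^{\fr,X}(g)\neq0$ for some $\varphi$ and $g$. In that case $\pi$ also supports $(\fr',X)$ for every ideal $\fr'$ of $\fr$, because $\varphi^{\fr',X}$ is an inner integral of $\varphi^{\fr,X}$.

A \emph{grading} is an element $S\in\fg$ which is diagonalizable on $V$ with eigenvalues in $\BQ$. Let $\fg^S_i$ be the $i$-eigenspace of $\mathrm{ad}\,S$, and let $\fg^S_{\geq i}$, $\fg^S_{>i}$, $\fg^S_{<i}$ be the corresponding sums of eigenspaces. The trace form puts $\fg^S_i$ and $\fg^S_{-i}$ in duality. Define
\[
\Sigma(S)=\{X\in\fg^S_{-2} : \pi \text{ supports } (\fg^S_{\geq2},X)\}.
\]
Its elements are nilpotent. Since automorphic forms are left $G(F)$-invariant, $\Sigma(S)$ is stable under the centralizer of $S$ in $G(F)$.

A \emph{triple} is an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\fg$, possibly zero, with $[h,f]=-2f$. Then $h$ is a grading, and the centralizer $\fg^e$ of $e$ satisfies
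\begin{equation}\label{sl2}
\fg=\fg^e\oplus[f,\fg],\qquad \fg^e\subset\fg^h_{\geq0}.
\end{equation}
If $Z$ is a grading that commutes with the triple, we write $\fg_{i,j}=\fg^h_i\cap\fg^Z_j$. Both summands in \eqref{sl2} are then bigraded.

For nilpotent $X\in\fg$, let $\ul{p}(X)$ be the partition of $2n$ given by its Jordan blocks. It is symplectic, that is, its odd parts have even multiplicity, and it determines the $G(\ol{F})$-orbit of $X$. In the dominance order, $\ul{p}(X)\leq\ul{p}(X')$ if and only if $\mathrm{rank}\,X^k\leq\mathrm{rank}\,X'^k$ for all $k$ (see \cite[Chapters 5 and 6]{CM93}). Put
\[
\fn(\pi)=\{\ul{p}(f) : (e,h,f)\text{ is a triple and } f\in\Sigma(h)\},
\]
and let $\fn^m(\pi)$ be the set of maximal elements of $\fn(\pi)$.

A triple gives an orthogonal decomposition $V=\bigoplus_\ell V_\ell\otimes M_\ell$. Here $V_\ell$ is the irreducible $\mathfrak{sl}_2$-module of dimension $\ell$, and $\dim M_\ell$ is the multiplicity of $\ell$ in $\ul{p}(f)$. The space $M_\ell$ is symplectic for odd $\ell$ and quadratic for even $\ell$. These spaces classify the triples up to $G(F)$-conjugacy (\cite[I.6]{W01}).

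In \cite[\S2]{JL15} the triples are labelled by the partition $\ul{p}$ and by a list $\ul{a}$ of square classes diagonalizing the quadratic spaces. The objects $V_{\ul{p},2}$, $\psi_{\ul{p},\ul{a}}$ and $L_{\ul{p}}$ defined there are $\exp\fg^h_{\geq2}$, $\psi_f$ and the centralizer of $h$. Thus $\pi$ has a nonzero $\psi_{\ul{p},\ul{a}}$-Fourier coefficient exactly when $f\in\Sigma(h)$. Since $h$ and $f$ determine $e$, the stabilizer of the character is the centralizer of the triple:
\begin{equation}\label{stab}
\Stab_{L_{\ul{p}}}(\psi_{\ul{p},\ul{a}})=\prod_{\ell\text{ odd}}\Sp(M_\ell)\times\prod_{\ell\text{ even}}\mathrm{O}(M_\ell).
\end{equation}

The following facts are well known. The first is the graded Jacobson--Morozov theorem, and the others are properties of the slice $f+\fg^e$ of \cite{Sl80}. We include the proofs.

\begin{lem}\label{linalg}
\leavevmode
\begin{enumerate}
\item Let $S$ be a grading and $f\in\fg^S_{-2}$. Then there are a triple $(e,h,f)$ and a grading $Z$ commuting with it such that $S=h+Z$.
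\item Let $Z$ be a grading commuting with a triple $(e,h,f)$, and let $S=h+tZ$ with $t\in\BQ$. Let $\fv$ be $\fg^S_{-2}\cap\fg^Z_{>0}$ or $\fg^S_{-2}\cap\fg^Z_{<0}$. Then every element of $f+\fv$ is conjugate to an element of $f+(\fv\cap\fg^e)$ under the centralizer of $S$ in $G(F)$.
\item Let $(e,h,f)$ be a triple and $0\neq Y\in\fg^e$. If $f+Y$ is nilpotent, then $\ul{p}(f+Y)>\ul{p}(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Complete $f$ to a triple $(e_0,h_0,f)$, and let $h$ be the component of $h_0$ in $\fg^S_0$. Then $h\in[f,\fg]$ and $[h,f]=-2f$. By Morozov's lemma (\cite[VIII, \S11, no.~2]{B75}), these two conditions imply that $(e,h,f)$ is a triple for some $e$. We may replace $e$ by its component in $\fg^S_2$. Then $Z=S-h$ commutes with the triple, and it is a grading because $S$ and $h$ are commuting gradings.

(2) Replacing $(Z,t)$ by $(-Z,-t)$ if necessary, we may assume that $\fv\subset\fg^Z_{>0}$. Let $Y\in\fv$, and let $j>0$ be the least $Z$-degree in which the component of $Y$ is not in $\fg^e$. By \eqref{sl2} that component lies in $[f,A]+\fg^e$ for some $A\in\fg^S_0\cap\fg^Z_j$. The element $\exp A\in G(F)$ centralizes $S$, and
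\[
\Ad(\exp A)(f+Y)\equiv f+Y-[f,A] \pmod{\fg^Z_{>j}}.
\]
The new $Y$ lies in $\fv$, and all its components of degree at most $j$ lie in $\fg^e$. Finitely many such steps finish the proof.

(3) Write $Y=\sum_{i\geq0}Y_i$ with $Y_i\in\fg^e\cap\fg^h_i$. Let $\lambda$ be the cocharacter with derivative $h$, and consider the curve
\[
X(s)=s^2\Ad(\lambda(s))(f+Y)=f+\sum_{i\geq0}s^{i+2}Y_i .
\]
It has partition $\ul{p}(f+Y)$ for $s\neq0$, and $X(0)=f$. Ranks can only drop under specialization, so $\ul{p}(f)\leq\ul{p}(f+Y)$. If equality held, the curve would lie in the $G(\ol{F})$-orbit of $f$. The first nonzero $Y_i$ would then be tangent to that orbit at $f$, hence in $[f,\fg]$, contrary to \eqref{sl2}.
\end{proof}

\section{Deformation of Fourier Coefficients}

\subsection{An expansion lemma}
All the analysis needed for the deformation is in the following lemma.

\begin{lem}\label{expand}
Let $S$ be a grading, let $X\in\fg^S_{-2}$, and let $\fr$ be a subspace with $\fg^S_{>2}\subset\fr\subset\fg^S_{\geq2}$. Then $\pi$ supports $(\fr,X)$ if and only if $X+Y\in\Sigma(S)$ for some $Y\in\fg^S_{-2}$ with $\tr(Y\fr)=0$.
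\end{lem}

\begin{proof}
Since $[\fr,\fr]\subset\fg^S_{\geq4}$, the coefficient $\varphi^{\fr,X}$ is defined. Fix $\varphi$ and $g$. The function
\[
P(a)=\int_{[\exp\fg^S_{>2}]}\varphi(u\exp(a)g)\,du
\]
is continuous on the compact abelian group $\fg^S_2\bs\fg^S_2(\BA)$. The characters of this group are $a\mapsto\psi(\tr(X'a))$ with $X'\in\fg^S_{-2}$, and the Fourier coefficient of $P$ at $X'$ is $\varphi^{\fg^S_{\geq2},X'}(g)$. Now
\[
\varphi^{\fr,X}(\exp(a)g)=\int_{[\fr\cap\fg^S_2]}P(a'+a)\psi(-\tr(Xa'))\,da'.
\]
As a function of $a$, this has the same Fourier coefficient as $P$ at $X'$ if $\tr((X'-X)\fr)=0$, and has coefficient zero otherwise. A continuous function vanishes exactly when all its Fourier coefficients do.
\end{proof}

\subsection{Moving the grading along a ray}

\begin{prop}\label{deform}
\leavevmode
\begin{enumerate}
\item If $S$ is any grading and $X\in\Sigma(S)$, then $\ul{p}(X)\in\fn(\pi)$.
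\item Let $(e,h,f)$ be a triple with $f\in\Sigma(h)$ and $\ul{p}(f)\in\fn^m(\pi)$, and let $Z$ be a grading commuting with it. Then $f\in\Sigma(h+tZ)$ for all rational $t\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(e,h,f)$ be any triple and $Z$ any grading commuting with it. Put $S_t=h+tZ$ and
\[
I=\{t\in\BQ_{\geq0} : f\in\Sigma(S_t)\}.
\]
Call $t$ \emph{critical} if $i+tj=2$ for some nonzero $\fg_{i,j}$ with $j\neq0$. The critical values are rational and finite in number. On an interval free of them the space $\fg^{S_t}_{\geq2}$ is constant, and so is membership in $I$.

Fix a rational $t\geq0$. For all small rational $\eta>0$ we have
\[
\fg^{S_{t\pm\eta}}_{\geq2}=\fg^{S_t}_{>2}\oplus\bigl(\fg^{S_t}_2\cap\fg^{\pm Z}_{\geq0}\bigr).
\]
The annihilator of this space in $\fg^{S_t}_{-2}$ is $\fg^{S_t}_{-2}\cap\fg^{\pm Z}_{>0}$. Lemma \ref{expand} and Lemma \ref{linalg}(2) therefore give
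\begin{equation}\label{wall}
f\in\Sigma(S_{t\pm\eta})\iff f+Y\in\Sigma(S_t)\text{ for some }Y\in E^\pm_t,
\end{equation}
where
\[
E^\pm_t=\fg^e\cap\fg^{S_t}_{-2}\cap\fg^{\pm Z}_{>0}.
\]

We have $E_t^+=0$, because $\fg^e\subset\fg^h_{\geq0}$ and $i+tj\neq-2$ when $i\geq0$ and $j>0$. So $t+\eta\in I$ if and only if $t\in I$. Taking $Y=0$ in \eqref{wall}, we also see that $t-\eta\in I$ whenever $t\in I$ and $t>0$. Thus the characteristic function of $I$ is a right continuous step function which never jumps up. Hence
\[
I=[0,T)\cap\BQ\qquad\text{for some } T\in\BQ_{\geq0}\cup\{\infty\}.
\]

For (1), take $f=X$ and write $S=h+Z$ as in Lemma \ref{linalg}(1). Then $1\in I$, so $0\in I$, which gives $\ul{p}(X)\in\fn(\pi)$.

In (2) we have $T>0$. Suppose that $T$ is finite. Since $T-\eta\in I$, \eqref{wall} gives $Y\in\fg^e$ with $f+Y\in\Sigma(S_T)$. Since $T\notin I$, we have $Y\neq0$. Then $\ul{p}(f+Y)\in\fn(\pi)$ by (1), and $\ul{p}(f+Y)>\ul{p}(f)$ by Lemma \ref{linalg}(3). This contradicts the maximality of $\ul{p}(f)$.
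\end{proof}

\begin{exmp}
Let $n=2$, $h=\diag(1,1,-1,-1)$ and $Z=\diag(1,-1,1,-1)$. Let $f$ be a root vector for $-\varepsilon_1-\varepsilon_2$, so that $\ul{p}(f)=[2^2]$ and $M_2$ is a hyperbolic plane. The critical values $t\geq0$ are $0,1,2$. The root $2\varepsilon_2$ leaves $\fg^{S_t}_{\geq2}$ after $t=0$, the root $\varepsilon_1-\varepsilon_2$ enters at $t=1$, and $-2\varepsilon_2$ enters at $t=2$. Here $E_1^-=0$, while $E_2^-$ is the root space of $2\varepsilon_2$, and $f+Y$ is regular for $0\neq Y\in E_2^-$. So if $f\in\Sigma(h)$, then either $T=2$ and $\pi$ is generic, or $T=\infty$ and $\pi$ has a nonzero constant term along $\exp\fg^Z_{>0}$.
\end{exmp}

\section{Special Partitions and Fourier Coefficients}

In this section $G(\BA)=\Sp_{2n}(\BA)$. Call an odd part $\ell$ of a symplectic partition $\ul{p}$ \emph{bad} if the number of even parts greater than $\ell$, counted with multiplicity, is odd. The partition is \emph{special} if it has no bad part. The \emph{special expansion} $\ul{p}^G$ is the smallest special symplectic partition that is $\geq\ul{p}$. If $\ell$ is a bad part, let $\ul{p}^{(\ell)}$ be the partition obtained from $\ul{p}$ by replacing one pair $(\ell,\ell)$ by $(\ell+1,\ell-1)$.

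\begin{thm}[{\cite[Theorem 4.1]{JL15}}]\label{special}
Let $\pi$ be an automorphic representation of $\Sp_{2n}(\BA)$. If $\ul{p}\in\fn(\pi)$, then $\ul{p}^G\in\fn(\pi)$.
\end{thm}

\begin{proof}
If $\ell$ is a bad part of $\ul{p}$, then $\ul{p}^{(\ell)}\in\fn(\pi)$ by Lemma \ref{raise} below. Since $\ul{p}^{(\ell)}>\ul{p}$, repeating this step leads to a special partition in $\fn(\pi)$. To see that it is $\ul{p}^G$, it suffices to show that every special $\ul{q}\geq\ul{p}$ satisfies $\ul{q}\geq\ul{p}^{(\ell)}$.

Let $\sigma_k$ denote the sum of the $k$ largest parts of a partition, padded with zeros. Let the parts of $\ul{p}$ equal to $\ell$ occupy the positions $a+1,\dots,b$. Passing to $\ul{p}^{(\ell)}$ adds $1$ to $\sigma_k$ for $a<k<b$ and changes no other $\sigma_k$. So we must show that $\delta(k)=\sigma_k(\ul{q})-\sigma_k(\ul{p})$ is positive for $a<k<b$.

As $\ell$ is bad, $a+1$ is even and $\sigma_{a+1}(\ul{p})$ is odd. In $\ul{q}$, each string of equal odd parts has even length and is preceded by an even number of parts, so $\sigma_{a+1}(\ul{q})$ is even. Hence $\delta(a+1)>0$. On $[a+1,b]$ the function $\delta$ is nonnegative, and it is concave because $\sigma_k(\ul{p})$ is linear there. Therefore $\delta(k)>0$ for $a<k<b$.
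\end{proof}

\begin{cor}[{\cite[Theorem 2.1]{GRS03}}]
For an automorphic representation $\pi$ of $\Sp_{2n}(\BA)$, the set $\fn^m(\pi)$ consists of special partitions.
\end{cor}

For the remaining lemma we recall the Weil representation (\cite{We64}; see also \cite[\S\S2--4]{JLS16}). Let $Q$ be a nondegenerate quadratic space of dimension $m$ over $F$. Let $H=W\oplus F$ be the Heisenberg group of the symplectic space $W=F^2\otimes Q$, with product
\[
(w,z)(w',z')=(w+w',z+z'+\tfrac12\langle w,w'\rangle).
\]
Let $v_+,v_-$ be the standard basis of $F^2$, and put $W^\pm=v_\pm\otimes Q$ and $x(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The Weil representation $\omega$ of $H(\BA)\rtimes\wt{\SL}_2(\BA)$ acts on Schwartz functions $\Phi$ on $W^-(\BA)$, and has the following properties.
\begin{enumerate}
\item[(W1)] The nontrivial element $\zeta$ of the kernel of $\wt{\SL}_2(\BA)\to\SL_2(\BA)$ acts by $(-1)^m$.
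\item[(W2)] The center of $H(\BA)$ acts by $\psi$. The functional $\Phi\mapsto\Phi(0)$ is invariant under $W^+(\BA)$ and $x(\BA)$.
\item[(W3)] The series $\theta_\Phi(y)=\sum_{\xi\in W^-}(\omega(\xi y)\Phi)(0)$ converges absolutely and locally uniformly, and is left invariant under $H(F)\rtimes\SL_2(F)$. The restrictions of the $\theta_\Phi$ to $H(\BA)$ are dense among the square integrable functions on $[H]$ with central character $\psi$.
\end{enumerate}
Note also that $\zeta$ lies in the subgroup generated by $\SL_2(F)$ and $x(\BA)$. Indeed, this subgroup contains the upper and lower unipotent subgroups at a finite place $v$. Their images generate $\SL_2(F_v)$, over which the cover does not split.

\begin{lem}\label{raise}
If $\ul{p}\in\fn(\pi)$ and $\ell$ is a bad part of $\ul{p}$, then $\ul{p}^{(\ell)}\in\fn(\pi)$.
\end{lem}

\begin{proof}
Choose a triple $(e,h,f)$ with $f\in\Sigma(h)$ and $\ul{p}(f)=\ul{p}$. A hyperbolic plane in $M_\ell$ gives an orthogonal decomposition $V=(V_\ell\otimes F^2)\oplus V'$, and a subgroup $\SL_2$ of $G$ which acts on $F^2$ and centralizes the triple. Let $(e',Z,f')$ be its standard triple, so that $x(t)=\exp(te')$ and $\tr(e'f')=\ell$. From
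\[
\fg\cong\Sym^2V=\Sym^2(V_\ell\otimes F^2)\oplus(F^2\otimes V_\ell\otimes V')\oplus\Sym^2V'
\]
we see that
\begin{equation}\label{weights}
\fg_{i,j}=0\quad\text{if $|j|>2$, or if $|j|=2$ and $i$ is odd.}
\end{equation}
We also see that $W=\fg_{1,1}\oplus\fg_{1,-1}$ equals $F^2\otimes Q$, where $Q$ is the subspace of $h$-weight $1$ in $V_\ell\otimes V'$. By the Clebsch--Gordan rule, $m=\dim Q$ is the sum of $\min(\ell,k)$ over the even parts $k$ of $\ul{p}$. As $\ell$ is bad, $m$ is odd.

The form $\langle w,w'\rangle=\tr(f[w,w'])$ on $W$ is nondegenerate, since $\mathrm{ad}\,f$ maps $\fg_{1,j}$ bijectively onto $\fg_{-1,j}$. It is $\SL_2$-invariant, so it comes from a nondegenerate quadratic form on $Q$. The group $U=\exp(W\oplus\fg^h_{\geq2})$ maps $\SL_2$-equivariantly onto $H$ by the homomorphism $\exp(w+A)\mapsto(w,\tr(fA))$, and we pull back $\omega$ and $\theta_\Phi$ along this map. Put
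\[
\fr=Fe'\oplus\fg_{1,1}\oplus\fg^h_{\geq2}.
\]
This is a subalgebra, and $[\fr,\fr]$ is orthogonal to both $f$ and $f'$, because it lies in $[e',\fg^h_2]+\fg_{2,2}+\fg^h_{\geq3}$.

\smallskip
\emph{Step 1: $\pi$ supports $(\fr,X)$, where $X=f+cf'$ for some $c\in F^*$.}
Choose $\varphi$ and $g$ with $\varphi^{\fg^h_{\geq2},f}(g)\neq0$. Then $u\mapsto\varphi^{\fg^h_{\geq2},f}(ug)$ defines a nonzero continuous function on $[H]$ with central character $\psi$. By (W3) there is a $\Phi$ for which
\[
J(s)=\int_{[U]}\varphi(usg)\,\ol{\theta_\Phi(us)}\,du,\qquad s\in\wt{\SL}_2(\BA),
\]
does not vanish at $s=1$. The function $J$ is left $\SL_2(F)$-invariant, and $J(\zeta s)=-J(s)$ by (W1). So $J$ is not left $x(\BA)$-invariant, and there are $c\in F^*$ and $s$ with
\[
\int_{F\bs\BA}J(x(t)s)\,\psi(-c\ell t)\,dt\neq0 .
\]
Replacing $g$ by $sg$ and $\Phi$ by $\omega(s)\Phi$, we may take $s=1$.

Let $B$ be the group of the elements $b=ux(t)$ with $u\in U$, let $R=\exp\fr$, and put $\kappa(b)=\psi(c\ell t)(\omega(b)\Phi)(0)$. By (W2), $\kappa(rb)=\psi_X(r)\kappa(b)$ for $r\in R(\BA)$. The set $\exp\fg_{1,-1}$ represents $R(F)\bs B(F)$, so the last integral unfolds to
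\[
\int_{R(F)\bs B(\BA)}\varphi(bg)\,\ol{\kappa(b)}\,db=\int_{R(\BA)\bs B(\BA)}\varphi^{\fr,X}(bg)\,\ol{\kappa(b)}\,db .
\]
Hence $\varphi^{\fr,X}\neq0$.

\smallskip
\emph{Step 2: $X\in\Sigma(S)$, where $S=h+Z$.}
By \eqref{weights},
\[
\fg^S_{>2}\subset\fr\subset\fg^S_{\geq0},\qquad
\fg^S_2=\bigoplus_{i\geq0}\fg_{i,2-i},\qquad
\fr\cap\fg^S_2=Fe'\oplus\bigoplus_{i\geq1}\fg_{i,2-i}.
\]
Thus $\fr'=\fr\cap\fg^S_{\geq2}$ is an ideal of $\fr$, and $\pi$ supports $(\fr',X)$. By Lemma \ref{expand}, $X+Y\in\Sigma(S)$ for some $Y\in\fg_{0,-2}$ with $\tr(Ye')=0$.

An element of $\fg^e\cap\fg_{0,-2}$ is an $\mathfrak{sl}_2$-map $V_\ell\otimes v_+\to V_\ell\otimes v_-$, hence a multiple of $f'$. So by \eqref{sl2}, $Y=c'f'+[f,A]$ with $c'\in F$ and $A\in\fg_{2,-2}$. Pairing with $e'$, which commutes with $f$, gives $c'=0$. Now $\exp A$ centralizes $S$, and since $\fg^Z_{-4}=0$,
\[
\Ad(\exp A)(X+Y)=X+Y-[f,A]=X.
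\]
Therefore $X\in\Sigma(S)$.

\smallskip
Finally, $(e+c^{-1}e',S,X)$ is a triple. Under it, $V_\ell\otimes F^2$ becomes $V_\ell\otimes V_2=V_{\ell+1}\oplus V_{\ell-1}$, and $V'$ is unchanged. So $\ul{p}^{(\ell)}=\ul{p}(X)\in\fn(\pi)$.
\end{proof}

\section{Stabilizers of Maximal Fourier Coefficients}

We return to $G(\BA)=\Sp_{2n}(\BA)$ or $\wt{\Sp}_{2n}(\BA)$. The following statement goes back to a conjecture of Ginzburg (\cite[Conjecture 4.3]{G06}). It is \cite[Theorem 5.2]{JL15} without the assumption that $\fn^m(\pi)$ has only one element.

\begin{thm}\label{main}
Let $\pi$ be a cuspidal automorphic representation of $\Sp_{2n}(\BA)$ or $\wt{\Sp}_{2n}(\BA)$, and let $\ul{p}\in\fn^m(\pi)$. If $\pi$ has a nonzero $\psi_{\ul{p},\ul{a}}$-Fourier coefficient, then $\Stab_{L_{\ul{p}}}(\psi_{\ul{p},\ul{a}})$ is $F$-anisotropic.
\end{thm}

\begin{proof}
Let $(e,h,f)$ be the triple labelled by $(\ul{p},\ul{a})$, and suppose that its centralizer has a nontrivial cocharacter defined over $F$. The derivative of that cocharacter is a grading $Z\neq0$ commuting with the triple, and $\fg^Z_{>0}$ is the Lie algebra of the unipotent radical of a proper parabolic $F$-subgroup of $G$. For large $t$,
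\[
\fg^{h+tZ}_{\geq2}=(\fg^Z_0\cap\fg^h_{\geq2})\oplus\fg^Z_{>0},
\]
and $\fg^Z_{>0}$ is an ideal of this algebra. By Proposition \ref{deform}(2), $f\in\Sigma(h+tZ)$. Hence $\pi$ supports $(\fg^Z_{>0},f)$. But $f\in\fg^Z_0$, so $\psi_f$ is trivial on $\exp\fg^Z_{>0}(\BA)$. Thus $\pi$ has a nonzero constant term, contrary to cuspidality.
\end{proof}

The next consequence contains \cite[Theorem 5.3]{JL15}, which concerns one particular partition in $\fn^m(\pi)$.

\begin{thm}\label{imag}
Let $\pi$ be as in Theorem \ref{main} and let $\ul{p}\in\fn^m(\pi)$. Then all parts of $\ul{p}$ are even. If $F$ is totally imaginary, then no part occurs more than four times.
\end{thm}

\begin{proof}
Choose a triple with $f\in\Sigma(h)$ and $\ul{p}(f)=\ul{p}$. By Theorem \ref{main} and \eqref{stab}, $M_\ell$ is zero for odd $\ell$ and anisotropic for even $\ell$. Over a totally imaginary number field every quadratic form in at least five variables is isotropic, by the Hasse--Minkowski theorem. So in that case $\dim M_\ell\leq4$.
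\end{proof}

\end{document}
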